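\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the $8\pi$ bound]{A short proof of the sharp integral
bound of scalar curvature on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of Munteanu and Wang: on a complete
one-ended $3$-manifold with nonnegative Ricci curvature and scalar curvature
between two positive constants, the total scalar curvature of a ball of radius
$R$ is at most $8\pi R+o(R)$. Their localized estimate is also recovered, with
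an error term that stays bounded as $R$ grows.
\end{abstract}

\maketitle

\section{Introduction}

By the Cohn-Vossen inequality, a complete noncompact surface of nonnegative
curvature has total curvature at most $2\pi$. Yau \cite{Y} asked whether, on a
complete $n$-manifold with $\Ric\geq 0$, the integral of the scalar curvature
$S$ over the geodesic ball $B_p(R)$ is $O(R^{n-2})$. Examples of Hao and Zhu
\cite{HZ} and of Xu \cite{X2} show that this can fail already for $n=3$. It
does hold in that dimension, with the sharp constant $8\pi$, if the manifold
has a pole (Xu \cite{X1}), and also in the following situation, treated by
Munteanu and Wang \cite[Theorem 1.2]{MW}.

\begin{theorem}\label{A}
Suppose that $(M^3,g)$ is complete, has one end, and satisfies $\Ric\geq 0$ and
$0<\inf S\leq \sup S<\infty$. Then for each $p\in M$,
\begin{equation*}
\limsup_{R\to\infty}\frac1R\int_{B_p(R)}S\leq 8\pi .
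\end{equation*}
\end{theorem}

That $M$ has one end is a standing assumption in \cite{MW}. It cannot be
omitted, since the limit is $16\pi$ on $\mathbb{S}^2\times\mathbb{R}$.

The aim of this note is to prove Theorem \ref{A} from classical comparison
geometry, the heat semigroup and the Gauss-Bonnet theorem alone. We also obtain
the localized estimate of \cite{MW} in a stronger form. Write $N_s$ for the
unbounded component of $M\setminus\overline{B_p(s)}$ and $D_s$ for the compact
set $M\setminus N_s$. Volume and area are denoted by $\V$ and $\A$.

\begin{theorem}\label{B}
There are universal constants $C$ and $r_0$ with the following property. Suppose
that $(M^3,g)$ is complete, has one end, and satisfies $\Ric\geq0$. If
$1\leq S\leq K$ on $B_p(R)$, then $\V(B_p(R))\leq CR$ and
\begin{equation*}
\int_{B_p(R)}S\leq 8\pi R+CK\,\frac{\V(B_p(R))}{R}+CK\,\V(D_{r_0}).
\end{equation*}
\end{theorem}

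In \cite[Theorem 1.4]{MW}, the bounds on $S$ are assumed on $B_p(2R)$, with
$R>2$, and the place of $\V(B_p(R))/R$ is taken by
$\int_1^R\V(B_p(s))\,s^{-2}\ln s\,ds$. By volume comparison, the part of this
integral over $[3R/4,R]$ is already at least a universal positive multiple of
$\V(B_p(R))/R$. Theorem \ref{B} therefore contains that result.

Both theorems come from one inequality, in which no positive lower bound on $S$
is assumed. Let $r$ be the distance to $p$, let $\gamma$ be a unit speed ray
from $p$, and let $b(x)=\lim_{T\to\infty}\left(T-d(x,\gamma(T))\right)$ be its
Busemann function. The energy of the excess $r-b$ is
\begin{equation*}
\E(R):=\frac12\int_{B_p(R)}|\nabla(r-b)|^2
=\int_{B_p(R)}\big(1-\langle\nabla r,\nabla b\rangle\big).
\end{equation*}

\begin{theorem}\label{C}
Suppose that $(M^3,g)$ is complete, has one end, and satisfies $\Ric\geq0$. If
$S\leq K$ on $B_p(R)$, where $K\geq1$, then with a universal constant $C$,
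\begin{equation*}
\int_{B_p(R)}S\leq 8\pi R+CK\left(\E(R)+\frac{\V(B_p(R))}{R}\right).
\end{equation*}
\end{theorem}

Let us explain what is taken from \cite{MW} and what is different. We follow
their plan of integrating the Bochner formula for a smooth substitute for $r$,
applying the Gauss-Bonnet theorem on one component of each level set, and using
$S\leq K$ on the rest. This use of the Gauss equation goes back to Schoen and
Yau \cite{SY}, Jezierski and Kijowski \cite{JK} and Stern \cite{St}. Most of the
work in \cite{MW} goes into a refined gradient estimate for the substitute and
into showing that the discarded components, which bound the so-called fingers,
contribute little.

We never examine the discarded components. The component that is kept encloses
a large ball, so its area is at least the flux of $\nabla b$ out of that ball.
These fluxes add up to nearly $\V(B_p(R))-\E(R)$, which leaves no room for
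anything else. Moreover, our substitute for $r$ is an average of its heat flow.
It is $1$-Lipschitz and at bounded distance from $r$, and the error in its
Bochner formula is controlled by the same count of volume. The proof of Theorem
\ref{A} needs none of the following ingredients of \cite{MW}: Liu's
classification of $3$-manifolds with $\Ric\geq 0$, $\mu$-bubbles, the
Abresch-Gromoll argument, and the linear volume growth theorem, which is instead
obtained along the way. Only for the universal constants of Theorem \ref{B} do
we combine $\mu$-bubbles with the Abresch-Gromoll inequality, an idea due to
\cite{MW}.

Several of our auxiliary statements are known, and we prove them because the
proofs are short. Linear volume growth under $\Ric\geq0$ and $S\geq1$ is a
theorem of Munteanu and Wang \cite{MW1}; see also \cite{CLS, Wa, WXZ}. Lemma
\ref{sublinear} belongs to Sormani's theory of manifolds with linear volume
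growth \cite{So1, So2}, and Lemma \ref{separate} is a familiar consequence of
the splitting theorem; compare \cite{SS}. Smoothing Lipschitz functions by the
heat flow is also standard, see for instance \cite{NT}. When the sectional
curvature is nonnegative, Busemann functions are convex and have been applied to
Yau's question by Chan, Lee and Li \cite{CLL} and by Hu \cite{H}.

Section \ref{s2} contains the smoothing of $r$, and Section \ref{s3} treats its
level sets and proves Theorem \ref{C}. Theorems \ref{A} and \ref{B} are deduced
in Sections \ref{s4} and \ref{s5}.

\section{Smoothing of the distance function}\label{s2}

From now on $M$ is a complete connected $3$-manifold with one end and
$\Ric\geq0$. It need not be orientable. The letter $C$ stands for universal
constants, and we abbreviate $B(R)=B_p(R)$ and $\V(R)=\V(B_p(R))$.

We use the following classical facts \cite{CG, Li}. The functions $r$ and $b$
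are $1$-Lipschitz, $|b|\leq r$, and $|\nabla r|=|\nabla b|=1$ almost everywhere.
In the sense of distributions, $\Delta d\leq 2/d$ for the distance $d$ to any
point, and $\Delta b\geq 0$. The Bishop-Gromov inequality gives
$\V(R-a)\geq(1-a/R)^3\,\V(R)$, and hence
\begin{equation}\label{BG}
\V(R)-\V(R-a)\leq 3a\,\frac{\V(R)}{R}\qquad\text{for }0\leq a\leq R.
\end{equation}

\begin{lemma}\label{smooth}
There is a smooth function $u$ on $M$ such that
\begin{equation*}
|u-r|<4,\qquad |\nabla u|\leq1,\qquad |\Delta u|\leq 6,\qquad
\langle\nabla\Delta u,\nabla u\rangle\geq|\nabla u|^2-|\nabla u|.
\end{equation*}
\end{lemma}

\begin{proof}
Since $\Ric\geq 0$, the heat semigroup $P_s$ preserves constants and does not
increase Lipschitz constants \cite[Section 3.2]{BGL}. If $d$ is the distance to
a point $x$, then $\Delta d^2\leq6$, so $d^2+6s$ is a nonnegative supersolution
of the heat equation and $P_s(d^2)(x)\leq 6s$. Hence
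$|P_sr-r|(x)\leq P_sd\,(x)\leq\sqrt{6s}$. Put
\begin{equation*}
u=\int_1^\infty e^{1-s}P_sr\,ds .
\end{equation*}
The measure $e^{1-s}ds$ on $[1,\infty)$ has mass $1$ and mean $2$, so $u$ is
$1$-Lipschitz and $|u-r|\leq\sqrt{12}$. Integration by parts in $s$ gives
\begin{equation*}
\Delta u=u-P_1r
\end{equation*}
in the sense of distributions. As $P_1r$ is smooth, so is $u$. The equation
yields $|\Delta u|\leq\sqrt{12}+\sqrt6<6$, and it yields the last assertion
because $|\nabla P_1r|\leq1$.
\end{proof}

\section{Area and curvature of level sets}\label{s3}

We first choose one component of each level set of $u$.

\begin{lemma}\label{separate}
Let $W$ be a bounded open set with smooth boundary, and let $p\in W$. Then some
component of $\partial W$ is the entire boundary of a bounded open set
containing $p$.
\end{lemma}

\begin{proof}
Each component $\Sigma$ of $\partial W$ is a closed two-sided surface. If
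$M\setminus\Sigma$ were connected, we could cut $M$ along $\Sigma$ and glue
three copies cyclically. The result would be a complete connected manifold with
$\Ric\geq0$ and at least three ends, contrary to the splitting theorem
\cite{CG}. So $M\setminus \Sigma$ has two components. Since $M$ has one end,
exactly one of them is bounded; call it $\Omega_\Sigma$. The parity of
$\mathbf 1_W+\sum_\Sigma\mathbf 1_{\Omega_\Sigma}$ does not change across any
component of $\partial W$, and it is even near infinity. It is therefore even at
$p$, so $p$ lies in some $\Omega_\Sigma$.
\end{proof}

For a regular value $t>4$ of $u$, apply the lemma to $W=\{u<t\}$. We obtain a
connected component $\Sigma_t$ of $\{u=t\}$ and a bounded open set
$\Omega_t\ni p$ with $\partial\Omega_t=\Sigma_t$. The ball $B(t-4)$ is connected
and misses $\Sigma_t$, so
\begin{equation}\label{inside}
B(t-4)\subset\Omega_t .
\end{equation}
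Since $u$ is proper, its regular values in $(4,\infty)$ form a countable union
of disjoint open intervals, over each of which the level sets move by an isotopy
avoiding $p$. We let $\Sigma_t$ follow this isotopy. For $R>9$, the set
\begin{equation*}
G:=\bigcup\left\{\Sigma_t:\ t\in(4,R-5)\text{ is a regular value}\right\}
\end{equation*}
is then an open subset of $B(R)$. By Sard's theorem and the co-area formula,
\begin{equation}\label{coarea}
\int_G f\,|\nabla u|=\int_4^{R-5}\left(\int_{\Sigma_t}f\right)dt
\end{equation}
for every measurable $f\geq0$.

To bound the area of $\Sigma_t$ from below, let $h$ be Lipschitz and subharmonic
near $\overline{\Omega_t}$, so that $\Delta h$ is a nonnegative measure. Testing
it against $\min\{1,\eps^{-1}d(\cdot,M\setminus\Omega_t)\}$ and letting
$\eps\to0$ gives
\begin{equation}\label{flux}
(\Delta h)(\Omega_t)\leq \|\nabla h\|_{L^\infty(\Omega_t)}\,\A(\Sigma_t).
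\end{equation}

\begin{lemma}\label{area}
For $R>9$,
\begin{equation*}
\V(R)-\int_G|\nabla u|\leq\E(R)+27\,\frac{\V(R)}R .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mu$ be the measure $\Delta b$. By \eqref{inside} and \eqref{flux} we have
$\A(\Sigma_t)\geq\mu(B(t-4))$. Therefore
\begin{equation*}
\int_G|\nabla u|\geq\int_0^{R-9}\mu(B(s))\,ds=\int_M(R-9-r)_+\,d\mu
=\int_{B(R-9)}\langle\nabla r,\nabla b\rangle .
\end{equation*}
The last integral is $\V(R-9)-\E(R-9)$. Since $\E$ is nondecreasing,
\eqref{BG} completes the proof.
\end{proof}

\begin{lemma}\label{GB}
For $R>9$,
\begin{equation*}
\int_G S\,|\nabla u|\leq 8\pi R+C\int_{B(R)}\big(1-|\nabla u|\big).
\end{equation*}
\end{lemma}

\begin{proof}
Write $q=|\nabla u|$. Where $q>0$, let $\nu=\nabla u/q$, let $\II$ and $\kappa$
be the second fundamental form and the Gauss curvature of the level set, and put
\begin{equation*}
\Phi=|\II|^2+\Ric(\nu,\nu)\geq0 .
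\end{equation*}
Put $\Phi=0$ where $q=0$. The Gauss equation gives
\begin{equation*}
S=2\kappa+2\,\Ric(\nu,\nu)+|\II|^2-(\operatorname{tr}\II)^2\leq2\kappa+2\Phi .
\end{equation*}
Since $\Sigma_t$ is closed and connected, $\int_{\Sigma_t}\kappa\leq4\pi$. Thus,
by \eqref{coarea},
\begin{equation}\label{g1}
\int_G Sq\leq8\pi R+2\int_G\Phi q .
\end{equation}

Let $q_\eps=\sqrt{q^2+\eps}$, so that
$\nabla q_\eps=\nabla^2u(\nabla u,\cdot)/q_\eps$. This vanishes where $q=0$.
Where $q>0$, the tangential part of $\nabla^2u$ is $q\,\II$, and so
\begin{equation*}
|\nabla^2u|^2-|\nabla q_\eps|^2\geq|\nabla^2u|^2-|\nabla^2u(\nu,\cdot)|^2
\geq q^2|\II|^2 .
\end{equation*}
By the Bochner formula and Lemma \ref{smooth}, we have on all of $M$
\begin{equation*}
q_\eps\Delta q_\eps=|\nabla^2u|^2-|\nabla q_\eps|^2+\Ric(\nabla u,\nabla u)
+\langle\nabla\Delta u,\nabla u\rangle\geq \Phi q^2-q(1-q).
\end{equation*}
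Hence $\Phi q^2/q_\eps\leq\Delta(q_\eps-1)+(1-q)$. Fix a smooth function
$\eta:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,-5]$ and to $0$ on
$[-4,\infty)$, and let $\phi=\eta(u-R)$. By Lemma \ref{smooth}, $\phi$ has
compact support in $B(R)$, equals $1$ on $G$, and satisfies
$|\Delta\phi|\leq C$. Multiplying by $\phi$, integrating by parts and letting
$\eps\to0$, we find
\begin{equation*}
\int_G\Phi q\leq\int_M(1-q)(\phi-\Delta\phi)\leq C\int_{B(R)}(1-q).
\end{equation*}
Now substitute this in \eqref{g1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $R\leq9$, then $\int_{B(R)}S\leq9K\,\V(R)/R$. If $R>9$, put
$w=1-\mathbf 1_G|\nabla u|$, and note that $w\geq1-|\nabla u|\geq0$. By Lemma
\ref{GB},
\begin{equation*}
\int_{B(R)}S=\int_GS\,|\nabla u|+\int_{B(R)}Sw\leq8\pi R+(C+K)\int_{B(R)}w .
\end{equation*}
The last integral is the quantity estimated in Lemma \ref{area}.
\end{proof}

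\section{Proof of the asymptotic bound}\label{s4}

It remains to estimate the two error terms in Theorem \ref{C}. We shall use the
cutoff function $\chi_\eps=\min\{1,\eps^{-1}(R-r)_+\}$.

\begin{lemma}\label{volume}
If $S\geq1$ on $B(R)$, then $\V(R)\leq CR$.
\end{lemma}

\begin{proof}
As $\V(R)\leq\frac43\pi R^3$, we may assume $R\geq36$. Let $d$ be the distance
to $\gamma(2R)$, and let $t\in(4,R-5)$ be a regular value. The set
$\{d<R\}\cup\gamma([2R,\infty))$ is connected and unbounded, and it misses
$\Sigma_t$. Hence $d\geq R$ on $\Omega_t$. We also have
$\Delta d^{-2}\geq2d^{-4}$ there, and $d\leq3R$ on $B(R)$. So \eqref{inside} and
\eqref{flux}, with $h=d^{-2}$, give $\V(t-4)\leq81R\,\A(\Sigma_t)$. Integrate
this over $R/2<t-4<3R/4$, where $\V(t-4)\geq\V(R)/8$. Using $S\geq1$ and Lemma
\ref{GB}, we get
\begin{equation}\label{v1}
\V(R)\leq C\int_G|\nabla u|\leq CR+C\int_{B(R)}\big(1-|\nabla u|\big).
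\end{equation}
The function $\psi=u-r+4$ takes values in $[0,8]$, and
$1-|\nabla u|\leq-\langle\nabla\psi,\nabla r\rangle$. Test $\Delta r\leq2/r$
against $\chi_\eps\psi$, use $\langle\nabla\chi_\eps,\nabla r\rangle\leq0$, and
let $\eps\to0$. For every $a>0$ this gives
\begin{equation*}
\int_{B(R)}\big(1-|\nabla u|\big)\leq\int_{B(R)}\frac{16}r
\leq\int_{B(a)}\frac{16}r+\frac{16}a\V(R)\leq32\pi a^2+\frac{16}a\V(R).
\end{equation*}
If $a$ is a large universal constant, the last term is absorbed by the left side
of \eqref{v1}.
\end{proof}

We turn to the energy. Let $\psi$ be a locally Lipschitz function with
$0\leq\psi\leq D$ on $B(R)$. Testing $\Delta b\geq0$ against $\chi_\eps\psi$
gives $\int\chi_\eps\langle\nabla\psi,\nabla b\rangle\leq
D\int|\nabla\chi_\eps|$. In view of \eqref{BG}, the limit $\eps\to0$ yields
\begin{equation}\label{test}
\int_{B(R)}\langle\nabla\psi,\nabla b\rangle\leq3D\,\frac{\V(R)}R .
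\end{equation}
In particular, the choice $\psi=(D-r+b)_+$ shows that for every $D>0$,
\begin{equation}\label{energy}
\int_{B(R)\cap\{r-b<D\}}\big(1-\langle\nabla r,\nabla b\rangle\big)
\leq3D\,\frac{\V(R)}R .
\end{equation}

\begin{lemma}\label{sublinear}
If $\V(R)=O(R)$, then $b/r\to1$ at infinity.
\end{lemma}

\begin{proof}
The function $\psi=1+b/(1+r)$ takes values in $[0,2]$, and
\begin{equation*}
\langle\nabla\psi,\nabla b\rangle
=\frac{1+r-b\,\langle\nabla r,\nabla b\rangle}{(1+r)^2}
\geq f:=\frac{r-|b|}{(1+r)^2}\geq0 .
\end{equation*}
By \eqref{test}, $f$ is integrable on $M$. Fix $0<\eps<1/4$, and suppose that
$x$ is a point with $s:=r(x)\geq2$ and $s-|b(x)|\geq4\eps s$. On $B_x(\eps s)$
we have $r-|b|\geq2\eps s$ and $1+r\leq2s$. By volume comparison,
\begin{equation*}
\int_{B_x(\eps s)}f\geq\frac{\eps}{2s}\left(\frac\eps2\right)^3\V(B_x(2s))
\geq\frac{\eps^4}{16}\,\frac{\V(s)}s .
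\end{equation*}
By the theorem of Calabi and Yau that a complete noncompact manifold with
$\Ric\geq0$ has at least linear volume growth (see \cite{Li}), the right side
has a positive lower bound independent of $x$. The left side is at most
$\int_{M\setminus B(s/2)}f$, which tends to $0$ as $s\to\infty$. Such points $x$
therefore form a bounded set. This proves that $|b|/r\to1$.

For large $s$, then, $b$ does not vanish on the connected set $N_s$. Since $b=r$
along $\gamma$, it is positive on $N_s$. The complement of $N_s$ is compact, so
$b/r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The conclusion is unchanged by rescaling the metric, so we may assume that
$1\leq S\leq K$. By Lemma \ref{volume}, $\V(R)/R$ is bounded. By Lemma
\ref{sublinear}, $D:=1+\sup_{B(R)}(r-b)$ is $o(R)$. Hence \eqref{energy} gives
$\E(R)=o(R)$, and Theorem \ref{C} gives $\int_{B(R)}S\leq8\pi R+o(R)$.
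\end{proof}

\section{Proof of the localized bound}\label{s5}

For Theorem \ref{B} we need an effective substitute for Lemma \ref{sublinear}.
It rests on two published results.

The first is the diameter bound for Gromov's $\mu$-bubbles, as stated in
\cite[Lemma 2.1]{CLS}. There is a universal constant $L>0$ with the following
property. Let $N$ be a compact $3$-manifold with boundary, with $S\geq1$, that
contains a point at distance greater than $L$ from $\partial N$. Then
$\partial N$ has an open neighborhood $U$ in $N$, lying within distance $L$ of
$\partial N$, whose boundary consists of $\partial N$ and a smooth closed
surface all of whose components have diameter at most $L$.

The second is the excess inequality of Abresch and Gromoll
\cite[Proposition 2.3]{AG}. In a complete $3$-manifold with $\Ric\geq0$, let $y$
be at distance $H$ from a minimizing geodesic joining $p$ to $p'$, and suppose
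that $\tau:=\min\{d(y,p),d(y,p')\}\geq2H$. Then
\begin{equation}\label{excess}
d(p,y)+d(y,p')-d(p,p')\leq8\sqrt{H^3/\tau}.
\end{equation}

\begin{lemma}\label{bounded}
Let $H=2L+4$ and $r_0\geq64H^3$. If $S\geq1$ on $B(R)$, then $r-b<2H$ on
$N_{r_0}\cap B(R)$.
\end{lemma}

\begin{proof}
For $L+2\leq s\leq R$, choose a compact connected smooth domain $N$ with
$B(s-1)\subset N\subset B(s)$. Take $U$ as above and apply Lemma \ref{separate}
to $W=N\setminus\overline U$. We obtain a surface
$\Sigma\subset\{s-L-1\leq r<s\}$ of diameter at most $L$ which separates $p$
from infinity, and hence from $N_s$. It meets $\gamma$, and it meets any
minimizing geodesic from $p$ to a point of $N_s$. Consequently,
\begin{equation}\label{width}
d(y,\gamma)\leq r(y)-s+2L+1\qquad\text{for all }y\in N_s .
\end{equation}

Let $x\in N_{r_0}\cap B(R)$. Since $r-b$ is $2$-Lipschitz and vanishes on
$\gamma$, it suffices to show that $d(x,\gamma)<H$. Suppose otherwise, and let
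$\sigma$ be a unit speed minimizing geodesic from $p$ to $x$. After time $r_0$
it lies in $N_{r_0}$, so \eqref{width} gives $d(\sigma(r_0),\gamma)\leq2L+1<H$.
There is thus a point $y=\sigma(\tau)$, with $r_0<\tau<R$, such that
$d(y,\gamma)=H$. For large $T$, inequality \eqref{excess} with $p'=\gamma(T)$
yields $d(y,\gamma(T))\leq T-\tau+1$. Hence $r\geq\tau-1$ along a minimizing
geodesic from $y$ to $\gamma(T)$, and so $y\in N_{\tau-2}$. But then
\eqref{width} gives $d(y,\gamma)\leq2L+3<H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The volume bound is Lemma \ref{volume}. By Lemma \ref{bounded}, $B(R)$ is
covered by $\{r-b<2H\}$ and $D_{r_0}$. We use \eqref{energy} on the first set
and $1-\langle\nabla r,\nabla b\rangle\leq2$ on the second, to get
\begin{equation*}
\E(R)\leq6H\,\frac{\V(R)}R+2\,\V(D_{r_0}).
\end{equation*}
The result now follows from Theorem \ref{C}.
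\end{proof}

\end{document}
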